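\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Fact}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{Question*}{Question}
\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\title{Undecidability of the finite multiplicity problem for degenerate principal series representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an algebraic subgroup of a real reductive group $G$, and $Q$ a parabolic subgroup. Representations induced from finite-dimensional representations of $Q$ have finite multiplicity in $C^\infty(G/H)$ if $H_\C$ has finitely many orbits on $G_\C/Q_\C$. T.~Tauchi showed that finitely many real orbits do not suffice. We prove that no algorithmic or semi-algebraic criterion decides, for a given representation, what happens in between. For every polynomial $F$ we construct a subgroup of $SL(N,\R)$, with finitely many orbits on $\R\mathbb P^{N-1}$, for which the multiplicity of the degenerate principal series with parameter $2n$ is twice the number of solutions of $F(n,k)=0$ in natural numbers.
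\end{abstract}
{\bf MSC2020:} primary 22E46; secondary 22E45, 46F10, 03D35.

\section{Introduction}
Let $G$ be a real reductive algebraic group and $H$ an algebraic subgroup. For a smooth admissible representation $\pi$ of $G$ we put
$$m(\pi,H):=\dim\Hom_G(\pi,C^\infty(G/H)).$$
The finiteness of this number for all $\pi$ is governed by orbits.

\begin{Fact}[{\cite[Theorem A]{KO}, \cite[Theorem 2.2]{Bien}}]
Let $P$ be a minimal parabolic subgroup of $G$. Then $\#(H\backslash G/P)<\infty$ if and only if every irreducible $\pi$ has finite multiplicity in $C^\infty(G/H,\tau)$ for every irreducible algebraic representation $\tau$ of $H$.
\end{Fact}

For smaller representations, a sufficient condition comes from the theory of holonomic systems.

\begin{Fact}[{\cite[\S1]{AG}; see also \cite{AGM}}]\label{complex}
Let $Q$ be a parabolic subgroup of $G$. If $\#(H_\C\backslash G_\C/Q_\C)<\infty$, then $m(\pi,H)<\infty$ for every subquotient $\pi$ of a representation induced from a finite-dimensional representation of $Q$.
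\end{Fact}

The complex orbits cannot be replaced by real ones.

\begin{Fact}[{\cite{T1}}]\label{Tauchi}
Let $G=SL(2n,\R)$ with $n\ge2$, and $G/Q=\R\mathbb P^{2n-1}$. There are an algebraic subgroup $H$ with $\#(H\backslash G/Q)<\infty$ and a character $\chi$ of $Q$ such that $m(C^\infty(G/Q,\chi),H)=\infty$.
\end{Fact}

Necessary conditions in terms of real orbits were found by T.~Kobayashi \cite[Corollary 6.8]{Ko} and Tauchi \cite{T2}. They do not meet the sufficient condition of Fact \ref{complex}. A.~Aizenbud and D.~Gourevitch \cite[\S1]{AG} list the search for a necessary and sufficient condition as their first open question. They pose it for all representations with a given bound on the annihilator variety at once. We study the problem for one representation, or for one series.

\begin{Question*}
Suppose $\#(H\backslash G/Q)<\infty$. Is there a criterion, geometric or at least effective, for a given degenerate principal series representation to have finite multiplicity in $C^\infty(G/H)$?
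\end{Question*}

We show that there is none. From now on $G=SL(N,\R)$, $G/Q=\R\mathbb P^{N-1}$ and $\N=\{0,1,2,\dots\}$. For $\nu\in\C$ and $\ve\in\{0,1\}$, let $I(\nu,\ve)$ be the space of smooth functions on $\R^N\setminus\{0\}$ of parity $(-1)^\ve$ that are homogeneous of degree $\nu-N/2$. These are all the representations induced from characters of $Q$. We write $I(\nu):=I(\nu,0)$. In particular, $I(0)$ consists of the smooth vectors of the irreducible unitary representation $L^2(G/Q)$.

\begin{Theorem}\label{Main}
Let $r\ge1$ and $F\in\R[x_0,\dots,x_r]$. There are an integer $N$ and a connected solvable algebraic subgroup $H_F$ of $SL(N,\R)$ with the following properties:
\begin{enumerate}[1)]
\item $\#(H_F\backslash G/Q)<\infty$.
\item For every $n\in\N$,
$$m(I(2n),H_F)=2\cdot\#\{(k_1,\dots,k_r)\in\N^r\mid F(n,k_1,\dots,k_r)=0\}.$$
\item $m(I(\nu,\ve),H_F)<\infty$ for all other $(\nu,\ve)$.
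\end{enumerate}
If $F$ ranges over the span of a fixed finite set of monomials, then $N$ and the orbits on $G/Q$ do not depend on $F$, and the groups $H_F$ form a semi-algebraic family. If $F$ has integer coefficients, then a rational basis of the Lie algebra of $H_F$ can be computed from $F$.
\end{Theorem}

The first consequence rules out effective criteria.

\begin{Corollary}\label{undecidable}
\begin{enumerate}[1)]
\item No algorithm decides whether $m(I(0),H)<\infty$, given $N$ and a rational basis of the Lie algebra of a connected algebraic subgroup $H$ with $\#(H\backslash G/Q)<\infty$. The same is true of the condition $m(I(0),H)=0$, and of the condition that $m(I(\nu,\ve),H)<\infty$ for all $(\nu,\ve)$.
\item For every computably enumerable set $S\subset\N$, there are $N$ and $H$ with $\#(H\backslash G/Q)<\infty$ such that
$$\{\nu\in\C\mid m(I(\nu),H)=\infty\}=\{2n\mid n\in S\}.$$
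\end{enumerate}
\end{Corollary}

For instance, there is a homogeneous space on which the multiplicity of $I(\nu)$ is infinite exactly when $\nu$ is twice a prime. The second consequence rules out geometric criteria.

\begin{Corollary}\label{family}
For some $N$ there is a semi-algebraic family $(H_t)_{t\in\R}$ of algebraic subgroups, all having the same finite set of orbits on $G/Q$, such that
$$m(I(0),H_t)=\begin{cases}\infty&\text{if $t$ is a nonnegative rational number,}\\ 0&\text{otherwise.}\end{cases}$$
Hence $m(I(0),H)<\infty$ is not equivalent to any condition on $H$ expressible in the first-order language of the ordered field $\R$.
\end{Corollary}

Such conditions include the finiteness of the set of real or complex orbits, and the inequalities on dimensions of moment map fibres used in \cite{AG}.

\begin{Remark}
We do not settle the question of \cite{AG} in its uniform form, where the class of representations is stable under tensoring with finite-dimensional ones. Remark \ref{twist} explains why the method stops short of it. Note also that our subgroups are not reductive.
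\end{Remark}

\begin{Remark}
The starting point is the idea behind Fact \ref{Tauchi}. Antilinear shears make the number of real orbits finite, and yet they fix the holomorphic normal derivatives $(z\,\p/\p w)^k\delta(w)$ for every $k$. We use the orders $k$ of such derivatives as the unknowns of a Diophantine equation. The equation is imposed by complex-linear shears, which do not change the real orbits.

Two other ingredients are classical. One is the encoding of integers as exponents of monomials in solutions of differential equations (cf.\ \cite{Adler,DL}). The other is the replacement of a polynomial by a matrix with affine entries (cf.\ \cite{Valiant}).
\end{Remark}

Section \ref{Reduction} turns multiplicities into spaces of equivariant distributions on a vector space. Section \ref{Holomorphic} determines these distributions for groups containing all antilinear shears. In Section \ref{Proof} we construct $H_F$ and prove the theorem and its corollaries.

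\section{Reduction to distributions on a vector space}\label{Reduction}
We treat distributions as generalized functions. Homogeneity refers to positive dilations.

\begin{Fact}[{\cite[Proposition 3.2]{KS}; cf.\ \cite[\S2]{T1}}]\label{kernel}
For a closed subgroup $H$ of $G$, the space $\Hom_G(I(\nu,\ve),C^\infty(G/H))$ is isomorphic to the space of $H$-invariant distributions on $\R^N\setminus\{0\}$ of parity $(-1)^\ve$ that are homogeneous of degree $-\nu-N/2$.
\end{Fact}

We add two coordinates in order to trade a character for invariance. Let $V$ be a real vector space with $\dim V\geq 2$, let $H_1\subset GL(V)$ be a connected Lie subgroup, and let $\psi:H_1\to\R_{>0}$ be a character. Put $\kappa:=\psi/\det$. We assume that $\psi$ and $\kappa$ are nontrivial, so that both are onto $\R_{>0}$. For $\sigma\in\C$ we set
$$E_\sigma:=\{T\in\D'(V)\mid T\text{ is homogeneous of degree }\sigma,\ \ T\circ g=\psi(g)^{-1}T\ \ (g\in H_1)\}.$$
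Let $N:=\dim V+2$. We define $H\subset SL(N,\R)$ as the group of transformations
\begin{equation}\label{border}
(y,v,y')\mapsto\bigl(\psi(g)^{-1}y,\ gv+ya,\ \kappa(g)y'+\ell(v)+cy\bigr)
\end{equation}
of $\R\oplus V\oplus\R$, where $g\in H_1$, $a\in V$, $\ell\in V^*$ and $c\in\R$.

\begin{Lemma}\label{reduce}
Let $\nu\in\C$ and $\sigma:=1-\nu-N/2$.
\begin{enumerate}[1)]
\item The $H$-orbits on $G/Q$ are determined by the $H_1$-orbits on $V$. They are finite in number if the latter are.
\item If $\dim E_\sigma<\infty$, then $m(I(\nu,\ve),H)<\infty$ for $\ve=0,1$.
\item Suppose that $\nu\ne\pm N/2$ and that every element of $E_\sigma$ is even. Then $m(I(\nu,0),H)=\dim E_\sigma$ and $m(I(\nu,1),H)<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The orbits on $G/Q$ are the set $\{y\ne0\}$, the point $[0:0:1]$, and the images of the sets $\{0\}\times O\times\R$ for the nonzero $H_1$-orbits $O\subset V$. This gives 1).

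Put $s:=\sigma-1$, and let $T$ be a distribution as in Fact \ref{kernel}. It has degree $s$ and is annihilated by $y\,\p/\p v_i$, $y\,\p/\p y'$ and $v_i\,\p/\p y'$. On $\{y\neq0\}$ we therefore have $T=c_0|y|^s(\operatorname{sgn}y)^\ve$. Invariance under $H_1$ forces $c_0=0$ unless $s=0$.

Assume $c_0=0$. Then $T=\sum_k\delta^{(k)}(y)T_k(v,y')$ is a locally finite sum, with each $T_k$ defined on $(V\oplus\R)\setminus\{0\}$. For $k\ge1$, the first two kinds of vector fields show that $T_k$ is constant. Since $H_1$ multiplies $\delta^{(k)}(y)$ by $\psi^{k+1}$, this constant is zero. So $T=\delta(y)T_0$, where
$$T_0(gv,\kappa(g)y')=\psi(g)^{-1}T_0(v,y').$$
The equations $v_i\,\p T_0/\p y'=0$ give $\p T_0/\p y'=\delta(v)u(y')$. By homogeneity, $u=c_\pm|y'|^{s+N-2}$ on the two half-lines. The transformation law of $T_0$ now reads $\kappa(g)^{s+N}u=u$. Hence $u=0$ unless $s=-N$.

Assume also $u=0$. Then $T_0$ equals a distribution $T^\pm(v)$ on $\{\pm y'>0\}$, and $T^\pm\in E_\sigma$. Moreover,
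\begin{equation}\label{glue}
T^-(v)=(-1)^\ve T^+(-v),\qquad T^+=T^-\ \text{ on }V\setminus\{0\}.
\end{equation}
In particular $T^+$ determines $T$. Thus $m(I(\nu,\ve),H)\le\dim E_\sigma+3$, which proves 2).

Under the assumptions of 3) we have $s\ne0,-N$, so $c_0$ and $u$ always vanish. If $\ve=0$, then (\ref{glue}) gives $T=\delta(y)T^+(v)$. Conversely, this formula defines an even $H$-invariant distribution for every $T^+\in E_\sigma$. If $\ve=1$, then (\ref{glue}) shows that $T^+$ is supported at the origin. Such distributions of a fixed degree form a finite-dimensional space.
\end{proof}

\section{Holomorphic normal derivatives}\label{Holomorphic}
Let $Z$ and $W$ be two copies of $\C^M$, with coordinates $z_a$ and $w_a$. We regard $V:=Z\oplus W$ as a real vector space, so that $N=4M+2$. Let $\delta(w)$ be the delta function of $W\simeq\R^{2M}$. With $\p=\p/\p w$, $\ov\p=\p/\p\ov w$ and $1_a$ the $a$-th unit multi-index, we have
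\begin{equation}\label{delta}
w_a\,\p^\alpha\ov\p^\beta\delta(w)=-\alpha_a\,\p^{\alpha-1_a}\ov\p^\beta\delta(w),\qquad
\ov w_a\,\p^\alpha\ov\p^\beta\delta(w)=-\beta_a\,\p^{\alpha}\ov\p^{\beta-1_a}\delta(w).
\end{equation}
To a holomorphic polynomial $f(z,\xi)$ on $Z\times W^*$ we attach the distribution
$$T_f:=f(z,\p)\delta(w).$$

Let $L\subset GL_\C(Z)\times GL_\C(W)$ be a connected real Lie subgroup with a character $\omega:L\to\C^\times$. We assume the following:
\begin{enumerate}[(a)]
\item For every $\rho>0$ there are $g_\rho,g'_\rho\in L$ with $\omega(g_\rho)=\omega(g'_\rho)=\rho$, such that $g_\rho$ acts on $W$ and $g'_\rho$ acts on $Z$ as the scalar $\rho$.
\item The images of $L$ in $GL_\C(Z)$ and in $GL_\C(W)$ contain all invertible diagonal matrices.
\end{enumerate}
Let $A\subset\Hom_\C(W,Z)$ be an $L$-stable complex subspace, and let $B$ be the space of \emph{all} antilinear maps $W\to Z$. An element $X\in A\oplus B$ acts on $V$ by the shear $(z,w)\mapsto(z+Xw,w)$. We put
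\begin{equation}\label{H1}
H_1:=L\ltimes(A\oplus B),\qquad \psi:=|\omega|^{-2}\,|{\det}_W|^2.
\end{equation}
Here $\det_W$ is the complex determinant on $W$, and $\psi$ is trivial on the shears. We have $\psi(g_\rho)=\rho^{2M-2}$ and $\kappa(g'_\rho)=\rho^{-2M-2}$. So Lemma \ref{reduce} applies when $M\ge2$, which we assume.

Since $Bw=Z$ for every $w\ne0$, we obtain the following.

\begin{Lemma}\label{orbits}
The $H_1$-orbits on $V$ are the sets $O\times\{0\}$ and $Z\times O'$, where $O$ is an $L$-orbit in $Z$ and $O'$ is a nonzero $L$-orbit in $W$. In particular, they do not depend on $A$.
\end{Lemma}

The invariant distributions, on the other hand, do depend on $A$. For $X\in A$ put $D_X:=\sum_{a,b}X_{ba}\,\p^2/\p z_b\p\xi_a$. Let $R_\sigma$ be the space of polynomials $f(z,\xi)$ satisfying:
\begin{enumerate}[(i)]
\item every monomial of $f$ has $\deg_z-\deg_\xi=\sigma+2M$;
\item $f(gz,\xi\circ g^{-1})=|\omega(g)|^2f(z,\xi)$ for all $g\in L$;
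\item $D_Xf=0$ for all $X\in A$.
\end{enumerate}

\begin{Proposition}\label{sector}
If $\sigma\ne2-2M$, then $(f,f')\mapsto T_f+\ov{T_{f'}}$ is a bijection from $R_\sigma\times R_\sigma$ onto $E_\sigma$, and $\dim E_\sigma=2\dim R_\sigma$. If $\sigma=2-2M$ and $\dim R_\sigma<\infty$, then $\dim E_\sigma<\infty$.
\end{Proposition}

\begin{proof}
Invariance under $B$ means
\begin{equation}\label{B}
w_a\frac{\p T}{\p\ov z_b}=\ov w_a\frac{\p T}{\p z_b}=0\qquad\text{for all }a,b.
\end{equation}
As $A$ is a complex subspace, invariance under $A$ means that $T$ is annihilated by the fields $\sum X_{ba}w_a\,\p/\p z_b$ for $X\in A$, and by their conjugates.

By (\ref{delta}), every $T_f$ satisfies (\ref{B}) and is annihilated by the conjugate fields. The holomorphic field attached to $X$ sends $T_f$ to $-T_{D_Xf}$. Also $\delta(gw)=|\det_Wg|^{-2}\delta(w)$. Therefore $T_f\in E_\sigma$ if and only if $f\in R_\sigma$. In that case $\ov{T_f}\in E_\sigma$ too, because $R_\sigma=0$ unless $\sigma$ is an integer.

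Suppose $\sigma\ne2-2M$. We first record two vanishing statements for homogeneous distributions of degree $\sigma$ which transform by $\psi^{-1}$ under $L$.
\begin{itemize}
\item If such a distribution, on $V$ or on $\{w\ne0\}$, is independent of $z$, then it is zero. Indeed, $g_\rho$ multiplies it both by $\rho^\sigma$ and by $\rho^{2-2M}$.
\item If it has the form $u(z)\delta(w)$, then it is zero. Indeed, $u\circ g=|\omega(g)|^2u$, so $g'_\rho$ multiplies $u$ both by $\rho^{\sigma+2M}$ and by $\rho^2$.
\end{itemize}

Let $T\in E_\sigma$. By (\ref{B}), its restriction to $\{w\ne0\}$ is independent of $z$, and hence zero. Thus
$$T=\sum_{\alpha,\beta}T_{\alpha\beta}(z)\,\p^\alpha\ov\p^\beta\delta(w).$$
The sum is finite near the origin, and so it is finite everywhere by homogeneity. Let $T^{i,j}$ be the part with $|\alpha|=i$ and $|\beta|=j$. Since $L$ acts complex-linearly, each $T^{i,j}$ transforms by $\psi^{-1}$ under $L$. Each is also homogeneous of degree $\sigma$.

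By (\ref{delta}) and (\ref{B}), the coefficient $T_{\alpha\beta}$ is holomorphic if $\alpha\ne0$, and antiholomorphic if $\beta\ne0$. For $i,j\ge1$ it follows that $T^{i,j}$ is independent of $z$, so it vanishes. The part $T^{0,0}$ vanishes by the second statement above.

The remaining coefficients are homogeneous entire functions or conjugates of such. They are therefore polynomials, and $T=T_f+\ov{T_{f'}}$ with $f,f'$ satisfying (i) and (ii). The holomorphic fields of $A$ annihilate $\ov{T_{f'}}$, so $f$ satisfies (iii). By symmetry so does $f'$. Finally, an element of $R_\sigma$ has no terms free of $\xi$, again by the second statement. Hence $f$ and $f'$ are unique.

Now let $\sigma=2-2M$. The homogeneous distributions of a given bidegree on $\C$, or on $\C^\times$, form a finite-dimensional space \cite[Appendix B]{GS}. Hence so do the eigendistributions of the diagonal torus with a given character, on $\C^M$ or on $\C^M\setminus\{0\}$. By (b), both $T|_{\{w\ne0\}}$ and, when this vanishes, $T^{0,0}$ range over finite-dimensional spaces.

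Suppose both are zero. For $i,j\ge1$, the part $T^{i,j}$ is independent of $z$, so it has degree $-2M-i-j\ne\sigma$ and vanishes. As before, $T=T_f+\ov{T_{f'}}$ with $f,f'\in R_\sigma$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}
We begin by replacing $F$ with a linear system.

\begin{Lemma}\label{linear}
There are $d\ge1$, a map $\iota:\{1,\dots,d\}\to\{0,\dots,r\}$, and real numbers $a_{lj},b_{lj}$ such that the $d\times d$ matrix
$$\Lambda(k):=\bigl(a_{lj}\,k_{\iota(j)}+b_{lj}\bigr)_{l,j},\qquad k=(k_0,\dots,k_r),$$
has a one-dimensional kernel if $F(k)=0$, and is invertible otherwise. The data $d$ and $\iota$ depend only on a list of monomials spanning $F$. Each $a_{lj}$ and $b_{lj}$ is $0$, $\pm1$ or a coefficient of $F$.
\end{Lemma}

\begin{proof}
Write $F=\sum_\mu\gamma_\mu\,x_{i(\mu,1)}\cdots x_{i(\mu,\ell_\mu)}$. Take unknowns $c_*$ and $c_{\mu,h}$ for $0\le h\le\ell_\mu$, subject to
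$$c_{\mu,0}=c_*,\qquad c_{\mu,h}=k_{i(\mu,h)}\,c_{\mu,h-1}\quad(1\le h\le\ell_\mu),\qquad \sum_\mu\gamma_\mu c_{\mu,\ell_\mu}=0.$$
This is a square system. Each unknown is multiplied by at most one variable $k_i$, and $\iota$ records that variable; we put $\iota=0$ if there is none. The first two groups of equations express every unknown through $c_*$. The last equation then becomes $F(k)c_*=0$.
\end{proof}

Put $M:=2d+r+1$. For $1\le j\le d$ and $0\le i\le r$, we name the coordinates as follows:
$$Z:\ (z_j,z'_j),\ p_i;\qquad W:\ (w_j,w'_j),\ q_i;\qquad W^*:\ (\xi_j,\xi'_j),\ \eta_i.$$
Let $Z_j$ and $W_j$ be the planes with coordinates $(z_j,z_j')$ and $(w_j,w_j')$. Put
$$n_i:=\#\iota^{-1}(i),\qquad e_0:=n_0+3,\qquad e_i:=n_i+1\quad(1\le i\le r).$$

Let $L$ consist of the tuples $(\beta_1,\dots,\beta_d;\zeta_0,\dots,\zeta_r)$, where
$$\beta_j=\begin{pmatrix}s_j&0\\ u_j&s'_j\end{pmatrix}\in GL(2,\C),\qquad\zeta_i\in\C^\times.$$
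Such a tuple acts by $\beta_j$ on $Z_j$, by $|\zeta_r|^{-2}\beta_j$ on $W_j$, and by
$$q_i\mapsto\zeta_iq_i,\qquad p_i\mapsto\zeta_i^{e_i}\Bigl(\prod_{\iota(j)=i}s_j^{-1}\Bigr)p_i.$$
We set $\omega:=\zeta_r$.

The image of $L$ in $GL_\C(Z)$, and likewise in $GL_\C(W)$, is the full product of $d$ triangular groups and $r+1$ copies of $\C^\times$. So condition (b) holds, and $L$ has $3^d2^{r+1}$ orbits on each of $Z$ and $W$. Condition (a) holds with
$$g_\rho:\ \beta_j=\rho^3\,\mathrm{id},\ \ \zeta_i=\rho;\qquad g'_\rho:\ \beta_j=\rho\,\mathrm{id},\ \ \zeta_i=\rho^{(n_i+1)/e_i}.$$
For $g'_\rho$ we use $r\ge1$, which gives $e_r=n_r+1$.

Let $Y_j\in\Hom_\C(W,Z)$ be the map $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right):W_j\to Z_j$, extended by zero. For $1\le l\le d$, let $X_l$ vanish on the $q_i$-axes and restrict to
$$\begin{pmatrix}a_{lj}&0\\0&b_{lj}-a_{lj}\end{pmatrix}:W_j\to Z_j\qquad(1\le j\le d).$$
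Let $A$ be the complex span of all $Y_j$ and $X_l$. An element of $L$ sends $X_l$ to $|\zeta_r|^2X_l$ modulo the $Y_j$, and sends each $Y_j$ to a multiple of itself. Thus $A$ is $L$-stable.

We define $H_1$ and $\psi$ by (\ref{H1}), and $H_F$ by (\ref{border}). Then $H_F$ is a connected solvable real algebraic subgroup of $SL(4M+2,\R)$.

To compute $R_\sigma$, we introduce the polynomials
$$\theta_j:=z_j\xi_j+z'_j\xi'_j,\qquad C_i:=p_i\,\eta_i^{e_i}\prod_{\iota(j)=i}z_j,\qquad C^k:=\prod_{i=0}^rC_i^{k_i}\quad(k\in\N^{r+1}).$$
The $C_i$ are $L$-invariant, and $L$ multiplies each $\theta_j$ by $|\zeta_r|^2$. The $C_i$ play the role of the operator $z\,\p/\p w$ in \cite{T1}.

\begin{Lemma}\label{basis}
The polynomials $C^k\theta_j$, for $k\in\N^{r+1}$ and $1\le j\le d$, form a basis of the space of polynomials satisfying {\rm(ii)}. Every monomial of $C^k\theta_j$ has $\deg_z-\deg_\xi=-2k_0$, where the degrees count all coordinates of $Z$ and of $W^*$, respectively.
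\end{Lemma}

\begin{proof}
Let $f$ satisfy (ii). Consider a monomial of $f$ of total degree $h$ in the variables $\xi_j,\xi'_j$. The factor $\zeta_r$ multiplies it by $|\zeta_r|^{2h}$ times an integer power of $\zeta_r$. Comparing the exponents of $\ov\zeta_r$ gives $h=1$.

The factor $s'_j$ acts with weight $1$ on $z'_j$, with weight $-1$ on $\xi'_j$, and trivially on the other variables. Hence
$$f=\sum_j\bigl(\varphi_j\,\xi_j+\phi_j\,z'_j\xi'_j\bigr),$$
where $\varphi_j$ and $\phi_j$ involve only the variables $z_l$, $p_i$ and $\eta_i$. The unipotent element with entry $u_j$ acts by $z'_j\mapsto z'_j+u_jz_j$ and $\xi_j\mapsto\xi_j-u_j\xi'_j$. Invariance under it gives $\varphi_j=z_j\phi_j$, so that $f=\sum_j\phi_j\theta_j$.

Each $\phi_j$ must now be invariant under all $s_l$ and $\zeta_i$. The monomial $\prod z_l^{\alpha_l}\prod p_i^{k_i}\eta_i^{k'_i}$ is invariant if and only if $\alpha_l=k_{\iota(l)}$ and $k'_i=e_ik_i$, that is, if and only if it is $C^k$. The polynomials $C^k\theta_j$ are clearly independent.

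Finally, $\deg_z-\deg_\xi$ is $0$ on $\theta_j$ and is $1+n_i-e_i$ on $C_i$. The latter equals $-2$ for $i=0$ and $0$ otherwise.
\end{proof}

\begin{Proposition}\label{count}
If $\sigma=-2M-2n$ with $n\in\N$, then
$$R_\sigma\simeq\bigoplus_{k\in\N^{r+1},\ k_0=n}\ker\Lambda(k).$$
For all other $\sigma$ we have $R_\sigma=0$.
\end{Proposition}

\begin{proof}
By Lemma \ref{basis}, a nonzero polynomial satisfying (i) and (ii) exists only if $\sigma+2M=-2n$ with $n\in\N$. It is then a finite sum
$$f=\sum_{k_0=n}\ \sum_jc_{k,j}\,C^k\theta_j.$$
The operator $D_{Y_j}=\p^2/\p z'_j\p\xi_j$ annihilates every such $f$.

The exponent of $z_j$ in $C^k$ is $k_{\iota(j)}$. Therefore
$$\frac{\p^2(C^k\theta_j)}{\p z_j\p\xi_j}=(k_{\iota(j)}+1)\,C^k,\qquad\frac{\p^2(C^k\theta_j)}{\p z'_j\p\xi'_j}=C^k,$$
and both operators annihilate $C^k\theta_{j'}$ for $j'\ne j$. It follows that
$$D_{X_l}f=\sum_k\Bigl(\sum_j\bigl(a_{lj}k_{\iota(j)}+b_{lj}\bigr)c_{k,j}\Bigr)C^k.$$
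So (iii) holds if and only if $(c_{k,j})_j\in\ker\Lambda(k)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Property 1) follows from Lemma \ref{orbits} and Lemma \ref{reduce}.1). The coefficients of $F$ enter only through the $X_l$, whose entries are affine functions of them. With Lemma \ref{orbits}, this gives the last two sentences of the theorem.

Since $N/2=2M+1$, the degree attached to $\nu$ in Lemma \ref{reduce} is $\sigma=-2M-\nu$. If $\nu\notin2\N$, then $R_\sigma=0$ by Proposition \ref{count}. So $\dim E_\sigma<\infty$ by Proposition \ref{sector}, and $m(I(\nu,\ve),H_F)<\infty$ by Lemma \ref{reduce}.2).

Let $\nu=2n$ with $n\in\N$. Then $\sigma\ne2-2M$. Also $\nu\ne\pm N/2$, because $N/2$ is odd. The elements of $R_\sigma$ are even polynomials by (i), so all elements of $E_\sigma$ are even by Proposition \ref{sector}. Lemma \ref{reduce}.3) now gives $m(I(2n,1),H_F)<\infty$, which completes 3). Together with Propositions \ref{sector} and \ref{count}, it also gives
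$$m(I(2n),H_F)=\dim E_\sigma=2\dim R_\sigma=2\sum_{k_0=n}\dim\ker\Lambda(k).$$
By Lemma \ref{linear}, this is 2).
\end{proof}

For Corollary \ref{undecidable} we use the theorem of Davis, Putnam, Robinson and Matiyasevich.

\begin{Fact}[see {\cite{Davis}}]\label{DPRM}
For every computably enumerable set $S\subset\N$, there is a polynomial $F_0\in\mathbb Z[x_0,\dots,x_{r-1}]$ such that $n\in S$ if and only if $F_0(n,k)=0$ for some $k\in\N^{r-1}$. Consequently, no algorithm decides whether a polynomial with integer coefficients has a zero in natural numbers.
\end{Fact}

\begin{proof}[Proof of Corollary \ref{undecidable}]
For 2), regard $F_0$ as a polynomial $F$ in $x_0,\dots,x_r$ that does not involve $x_r$. The number of solutions of $F(n,k)=0$ is infinite for $n\in S$ and zero for $n\notin S$. Now apply Theorem \ref{Main}.

For 1), regard a given polynomial in $\mathbb Z[x_1,\dots,x_{r-1}]$ as a polynomial $F$ in $x_0,\dots,x_r$. If it has a zero in natural numbers, then $m(I(0),H_F)=\infty$. If it has none, then $m(I(0),H_F)=0$ and all the $m(I(\nu,\ve),H_F)$ are finite. The Lie algebra of $H_F$ is computable from $F$. So an algorithm for any of the three conditions would contradict Fact \ref{DPRM}.
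\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
Let $r=2$, $F_t:=x_1-t(x_2+1)$ and $H_t:=H_{F_t}$, using the monomials $x_1,x_2,1$ for all $t$. The equation $k_1=t(k_2+1)$ has infinitely many solutions in $\N^2$ if $t$ is a nonnegative rational number, and none otherwise. This gives the formula.

By the Tarski--Seidenberg theorem, a first-order condition on $H_t$ holds on a finite union of points and intervals. The complement of the nonnegative rationals is not such a set.
\end{proof}

\begin{Remark}\label{twist}
For every $F$ and every $k\in\N^{r+1}$, the distribution $\delta(y)\,T_{C^k}$ is fixed by all the shears and transforms under $H_F$ by the character $|\zeta_r|^{-2}$. Thus every $I(2n)$ has infinite multiplicity in the sections of a certain line bundle over $G/H_F$, whether or not $F$ has zeros. The arithmetic of $F$ is lost once arbitrary twists are allowed. This is why Theorem \ref{Main} does not decide the uniform question of \cite{AG}.
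\end{Remark}

\end{document}
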